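# The Exact Asymptotic Regret of Finite-Memory Prediction Against the Empirical Mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deterministic machine with $k$ states predicts an individual sequence in $[0,1]$ under square loss and is compared with the empirical mean. Dar and Feder showed that the smallest worst-case regret is of order $k^{-2/3}$, and their bounds on the required number of states differ by a factor of about $5.66$. This paper closes the gap: the smallest regret is $\frac{3^{1/3}}{4}k^{-2/3}-\Theta(k^{-1})$. An explicit machine, the Quantile Tracking Memory (QTM) machine, is presented first. It yields the upper bound $\frac{3^{1/3}}{4}k^{-2/3}$ for every $k$. A matching lower bound is then proved for machines with arbitrary transitions. It also determines the limiting distribution of the predictions of every asymptotically optimal machine. Finally, an enhanced machine shows that the correction term is of order exactly $1/k$.

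## I. Introduction

Let $x_1,\dots,x_n$ be an arbitrary sequence in $[0,1]$. A predictor $U$ announces $\hat x_t$ before seeing $x_t$ and pays $(x_t-\hat x_t)^2$. In hindsight, the best constant prediction is the empirical mean $\bar x$. The regret of $U$ is

$$R(U,x_1^n)=\frac1n\sum_{t=1}^n\left[(x_t-\hat x_t)^2-(x_t-\bar x)^2\right].$$

A predictor with unlimited memory can make the worst-case regret vanish as $n\to\infty$, but a machine with $k$ states cannot. We denote by $R^*(k)$ the smallest long-run worst-case regret of a deterministic $k$-state machine.

Inference with finite memory goes back to Cover [1] and Hellman [2]; see the survey [3]. For individual binary sequences, Meron and Feder [4] showed that the Exponential Decaying Memory (EDM) machine has regret $O(k^{-2/3})$, and Ingber and Feder [5] continued the study of deterministic machines. The closest work to ours is that of Dar and Feder [6], who introduced the continuous problem. They showed that the number of states needed for regret $R$ lies between

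$$\tfrac1{24}R^{-3/2}+O(R^{-1})\qquad\text{and}\qquad \tfrac{\sqrt2}{6}R^{-3/2}+O(R^{-1}).$$

The upper bound is attained by their Enhanced EDM (E-EDM) machine. We know of no later improvement of either constant. We prove that the correct constant is $\sqrt3/8$, or more precisely that

$$R^*(k)=\frac{3^{1/3}}4\,k^{-2/3}-\Theta(k^{-1}).$$

Our constructions build on [6]. That paper splits the regret into a quantization loss and a spacing loss, places states with density roughly proportional to $s(1-s)$, and suggests that an unequal split of the two losses may help. Our update rule is a rounded form of mirror descent [7]. The main new ingredient is the lower bound, which shows that every machine pays both losses at once. Its proof uses the contact-set idea of Alexandrov, Bakelman and Pucci (see [8]), and its Gaussian weights are modelled on the logarithmic Sobolev inequality [9]. No theorem from [7]–[9] is needed.

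Section II fixes the model and characterizes the regret by potentials. Section III presents the QTM machine, and Section IV proves the lower bound. Section V presents the enhanced machine and combines the bounds. Section VI lists what remains open.

## II. Preliminaries

**Definition 1.** A *$k$-state machine* $U$ consists of real predictions $s_1,\dots,s_k$, an initial state, and a function $\varphi:\{1,\dots,k\}\times[0,1]\to\{1,\dots,k\}$. In state $i$ it predicts $s_i$, and on input $x$ it moves to $\varphi(i,x)$. Its *maximal regret* is

$$R_{\max}(U)=\limsup_{n\to\infty}\ \sup_{x_1^n}R(U,x_1^n).$$

$R^*(k)$ is the infimum of $R_{\max}(U)$ over machines with at most $k$ states.

In [6] the transitions are given by thresholds, so that $\varphi(i,\cdot)$ is nondecreasing. Our machines have this form, but our lower bound does not assume it. States that cannot be reached are discarded. The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants.

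The following criterion is the dual form of the minimal-circle theorem in [6]. It is an instance of the standard description of maximum cycle means by potentials.

**Theorem 1.** *$R_{\max}(U)\le R$ if and only if for every $\theta\in[0,1]$ there is a real function $V_\theta$ on the states such that, for all $i$ and $x$,*

$$(x-s_i)^2-(x-\theta)^2+V_\theta(\varphi(i,x))-V_\theta(i)\le R. \tag{1}$$

*Proof.* Give a step from state $i$ with input $x$ the weight $(x-s_i)^2-(x-\theta)^2-R$. We show that both conditions are equivalent to the absence, for every $\theta$, of closed walks of positive weight.

Condition (1) excludes such a walk by summation. The condition $R_{\max}(U)\le R$ also excludes it, because the walk could be reached and repeated forever, and $\bar x$ does at least as well as $\theta$.

Conversely, suppose that there is no such walk. Deleting closed subwalks shows that the weights of all walks are bounded above, uniformly in $\theta$. Taking $\theta=\bar x$ gives $R_{\max}(U)\le R$. Taking $V_\theta(i)$ to be the supremum of the weights of walks from $i$ gives (1). ∎

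## III. The Quantile Tracking Memory machine

### A. Tracking machines

**Definition 2.** A *tracking machine* is specified by a number $u>0$, a continuous nondecreasing function $S:\mathbb R\to[0,1]$, positions $z_1<\dots<z_k$, and intervals $J_i\ni z_i$.

- State $i$ has the *cell* $C_i=[z_i-u,z_i+u]$ and the *nominal value* $p_i=S(z_i)$.
- Its prediction $s_i$ is the average of $S$ over $J_i$.
- On input $x$ it computes $y=z_i+x-p_i$ and moves to the state $j$ whose position is nearest to $y$, breaking ties upward.

We require that $y\in C_j$ always holds.

Let $\Phi'=2S$, and let $r_i$ be $\Phi$ minus the affine function that agrees with $\Phi$ at the ends of $J_i$. Then $r_i'=2(S-s_i)$, and $r_i\le0$ on $J_i$ by convexity. We use the potentials

$$V_\theta(i)=\min_{z\in C_i}\left(\Phi(z)-2\theta z\right).$$

**Lemma 1.** *Put $v=\theta-s_i$. For every $\xi\in C_j$, the left side of (1) is at most*

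$$\big[r_i(\xi)-2v(\xi-y)\big]+\max_{|d|\le u}\big\{-r_i(z_i+d)+2v(d+p_i-s_i)-v^2\big\}. \tag{2}$$

*If $S'\ge\eta$ almost everywhere on $C_i$, where $0\le\eta\le1$, then the maximum in (2) is at most*

$$-r_i(z_i)+(s_i-p_i)^2+(1-\eta)u^2. \tag{3}$$

*Proof.* Up to a constant, $\Phi(z)-2\theta z$ equals $r_i(z)-2vz$. If its minimum over $C_i$ is attained at $z_i+d$, then

$$V_\theta(j)-V_\theta(i)\le r_i(\xi)-r_i(z_i+d)-2v(\xi-z_i-d).$$

Adding $(x-s_i)^2-(x-\theta)^2=2v(y-z_i+p_i-s_i)-v^2$ gives (2).

The expression in braces is at most

$$-r_i(z_i+d)+(d+p_i-s_i)^2=-r_i(z_i)+(s_i-p_i)^2+d^2-2\int_0^d\big(S(z_i+t)-p_i\big)\,dt .$$

The last integral is at least $\eta d^2/2$, which gives (3). ∎

In the language of [6], the first two terms of (3) are the spacing loss and the last is the quantization loss. We allow $2u^2$ for the former and $u^2$ for the latter.

### B. Constructing the QTM machine

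**Definition 3.** For $k\ge7$, put

$$u=(24k)^{-1/3},\qquad \beta=2u^2,\qquad w(t)=t(1-t),\qquad Z(t)=\frac1\beta\int_0^t w .$$

The *QTM machine* is the tracking machine with the following data.

- $S=Z^{-1}$ on $[0,Z(1)]$, and $S$ is constant on either side of this interval. Thus $S$ is a rescaled quantile function of the density $6t(1-t)$.
- The positions are equally spaced from $z_1=Z(u)$ to $z_k=Z(1-u)$.
- $J_i=[z_i-p_i,\ z_i+1-p_i]$.

We check that this is a tracking machine. We have $u<2/11$, $Z(1)=2uk$ and $z_1=\frac14-\frac u6>u$. Hence consecutive positions are less than $2u$ apart, and the cells cover $[z_1-u,z_k+u]\subset(0,Z(1))$. On $[z_1,z_k]$,

$$S'=\frac{\beta}{w(S)}\le\frac{2u}{1-u}\le\frac49. \tag{4}$$

So $z-S(z)$ increases there, and every $J_i$ lies in $[z_1-u,z_k+u]$. Since $y\in J_i$, we get $y\in C_j$.

**Lemma 2.** *Every state of the QTM machine satisfies*

$$-r_i(z_i)+(s_i-p_i)^2\le\beta+\frac{41\beta^2}{120\,w(p_i)},\qquad\text{and}\qquad S'\ge\frac{9\beta}{13\,w(p_i)}\ \text{ on }C_i .$$

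*Proof.* See Appendix A. ∎

**Theorem 2.** *For every $k\ge1$, $R^*(k)\le\frac{3^{1/3}}4k^{-2/3}$. For $k\ge7$ the QTM machine satisfies this bound.*

*Proof.* Let $k\ge7$. Apply Lemma 1 with $\xi=y\in J_i$, so that the bracket in (2) is nonpositive. Take $\eta=9\beta/(13w(p_i))$, which is less than $1$ by (4). By Lemma 2, the left side of (1) is at most

$$\beta+u^2+\Big(\frac{41}{120}-\frac9{26}\Big)\frac{\beta^2}{w(p_i)}\le3u^2=\frac{3^{1/3}}4k^{-2/3}.$$

Theorem 1 gives the claim.

For $k\le6$ we use the machines of [6, Section III] with one, two and three states. Their maximal regrets are $1/4$, $9/64$ and less than $0.108$, respectively. The claimed bound exceeds $0.36$ for $k=1$, exceeds $0.22$ for $k=2$, and exceeds $0.109$ for $3\le k\le6$. ∎

## IV. Lower bound on the maximal regret of any $k$-state machine

Throughout this section $U$ is any machine with $R_{\max}(U)\le R$, where $R>0$, and $u=\sqrt{R/3}$. For $0<\theta<1$ define

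$$\varepsilon(\theta)=\frac{u}{[\theta(1-\theta)]^{3/2}},\qquad \kappa(\theta)=\frac{4u}{\theta(1-\theta)},\qquad \mu(\theta)=\frac{1-2\theta}3,\qquad t_i=\frac{2(s_i-\theta)}u .$$

We compare $U$ with the two constants $\theta\pm u$ simultaneously. Their potentials combine into a sawtooth function whose teeth belong to distinct states. The regret bound limits the height of the teeth plus the curvature of the smoothed sawtooth. This forces many teeth to have predictions near $\theta$.

We first need a regularity lemma.

**Lemma 3.** *Let $0<\theta\le\frac12$ and $a>0$. Suppose that $f:\mathbb R\to[0,\infty)$ and $c:\mathbb R\to\mathbb R$ satisfy*

$$f(z+y)\le f(z)+a+c(z)y\qquad\text{for all }z\in\mathbb R,\ y\in[-\theta,1-\theta].$$

*Then $f(z')+|c(z')|=O\big(f(z)+a\theta^{-3/2}\big)$ whenever $|z'-z|\le2$.*

*Proof.* See Appendix B. ∎

**Lemma 4.** *There are absolute constants $C_0,\varepsilon_0>0$ with the following property. If $\varepsilon=\varepsilon(\theta)\le\varepsilon_0$, then with $\kappa=\kappa(\theta)$ and $\mu=\mu(\theta)$,*

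$$\sum_{i:\,|t_i|\le1}\exp\Big(-(1-C_0\varepsilon)\frac{t_i^2}\kappa+\mu t_i\Big)\ \ge\ \frac{1-C_0\varepsilon}{2u}\sqrt{\frac\pi\kappa}. \tag{5}$$

*Proof.* By the reflection $x\mapsto1-x$ we may assume $\theta\le\frac12$. The quantities $u$, $u/\theta$, $u\theta^{-3/2}$ and $\kappa$ are all $O(\varepsilon)$. Put

$$p=\theta-12u,\qquad q=1-\theta-12u.$$

For small $\varepsilon_0$ these are positive, and $pq=\theta(1-\theta)(1+O(\varepsilon))$.

*Step 1: the sawtooth.* Using the potentials of Theorem 1, define

$$F_i(z)=\frac1u\max\{V_{\theta+u}(i)+2uz,\ V_{\theta-u}(i)-2uz\},\qquad F=\min_iF_i .$$

Each $F_i$ has the form $H_i+2|z-D_i|$. For $x=\theta+y$ and $j=\varphi(i,x)$, inequality (1) with $R=3u^2$ gives

$$V_{\theta\pm u}(j)\pm2uy\le V_{\theta\pm u}(i)+4u^2+2(s_i-\theta)y-(s_i-\theta)^2 .$$

Consequently

$$F(z+y)\le F_i(z)+4u+t_iy\qquad\text{for all } i,\ z,\ \text{and }y\in[-\theta,1-\theta]. \tag{6}$$

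The function $F$ is piecewise linear with slopes $\pm2$. Its local maxima cut the line into finitely many intervals, which we call *teeth*. Each tooth contains exactly one local minimum. A function $F_i$ that touches $F$ at this minimum must have its vertex $D_i$ there, so it equals $F$ on the whole tooth. Choose one such $i$ and write the tooth as $T_i=[D_i-a_i,D_i+b_i)$. The two outer teeth are unbounded. Different teeth receive different states.

Call $T_i$ *regular* if $|t_i|\le1$. For a regular tooth, (6) at $z=D_i$ gives $(2-t_i)y\le4u$ for $0\le y\le\min(b_i,1-\theta)$. Since $1-\theta>4u$, it follows that $b_i\le4u$ and $(2-t_i)b_i\le4u$. In the same way $a_i\le4u$ and $(2+t_i)a_i\le4u$. Therefore

$$m_i:=\max\{(2+t_i)a_i,\ (2-t_i)b_i\}\le4u,\qquad |T_i|\le\frac{m_i}{1-t_i^2/4}. \tag{7}$$

*Step 2: filling the teeth.* Set $\tilde F(z)=H_i+m_i+t_i(z-D_i)$ on each regular tooth $T_i$, and $\tilde F=F$ elsewhere. Then $F\le\tilde F\le F+4u$. The affine piece on a regular tooth $T_j$ meets $F$ at one of its endpoints, which we call $P_j$.

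Let $y\in[-p,q]$, and suppose that $z\in T_i$ and $z+y\in T_j$, with both teeth regular. Then $|z-D_i|\le4u$ and $|z+y-P_j|\le8u$, so $P_j-D_i\in[-\theta,1-\theta]$. By (6),

$$F(P_j)\le H_i+4u+t_i(P_j-D_i).$$

Since $\tilde F(z+y)=F(P_j)+t_j(z+y-P_j)$, we obtain

$$\tilde F(z+y)\le\tilde F(z)+4u-m_i+t_iy+8u|t_j-t_i|. \tag{8}$$

*Step 3: smoothing.* Let $K$ be the triangular probability density on $[-p,q]$ with its peak at $0$. Its mean is $(q-p)/3=\mu$. Put

$$g=e^{-\tilde F},\qquad G(z)=\int K(y)g(z+y)\,dy,\qquad \psi=-\log G,\qquad L(t)=\int K(y)e^{-ty}\,dy .$$

The distribution $K''$ consists of three point masses. Hence $G'$ is locally Lipschitz and, outside a finite set,

$$\frac{pq}2\,G''(z)=\frac{q\,g(z-p)+p\,g(z+q)}{p+q}-g(z). \tag{9}$$

The same identity for the function $e^{-tz}$ gives

$$\frac{qe^{tp}+pe^{-tq}}{p+q}=1+\frac{pq}2t^2L(t). \tag{10}$$

Also $\log L(t)=-\mu t+O(t^2)$ for $|t|\le1$.

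*Step 4: the contact set.* Let $\Gamma$ be the set of points that globally minimize $\psi(z)-\tau z$ for some $|\tau|\le\frac12$. Since $\psi(z)-2|z|$ is bounded, $\Gamma$ is compact and $\psi'(\Gamma)=[-\frac12,\frac12]$. Moreover $\psi''\ge0$ almost everywhere on $\Gamma$. The change-of-variables inequality for the locally Lipschitz map $\psi'$ gives

$$\int_\Gamma\frac{\psi''}\kappa\,e^{-\psi'^2/\kappa}\,dz\ \ge\ \frac1\kappa\int_{-1/2}^{1/2}e^{-\tau^2/\kappa}\,d\tau\ \ge\ (1-2\kappa)\sqrt{\frac\pi\kappa}. \tag{11}$$

We claim that if $z\in\Gamma$, $\tau=\psi'(z)$, $|z'-z|\le1$ and $z'\in T_j$, then

$$\tilde F(z')-\tilde F(z)=\tau(z'-z)+O(\varepsilon),\qquad t_j=\tau+O(\varepsilon). \tag{12}$$

To see this, let $\nu$ be the minimum of $F(\zeta)-\tau\zeta$, attained at $z^*$, and put $f(\zeta)=F(\zeta)-\tau\zeta-\nu$. By (6), Lemma 3 applies to $f$, with $a=4u$ and with $c=t_j-\tau$ on $T_j$. Thus $f=O(\varepsilon)$ within distance $1$ of $z^*$. For every $\zeta$,

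$$e^{\tau\zeta+\nu}G(\zeta)=e^{O(u)}\int K(y)e^{-\tau y}e^{-f(\zeta+y)}\,dy .$$

The left side is maximal at $\zeta=z$, and at $\zeta=z^*$ it is at least $L(\tau)e^{-O(\varepsilon)}$. Hence $f=O(\varepsilon)$ at some point of $[z-p,z+q]$. A second application of Lemma 3, from that point, proves (12).

In particular, for small $\varepsilon_0$, every tooth within distance $1$ of $\Gamma$ is regular.

*Step 5: the curvature at a contact point.* Let $z\in\Gamma\cap T_i$ be a point where (9) holds. Put $t=t_i$ and $B=g(z)/G(z)$. By (12),

$$B\,L(t)=e^{O(\varepsilon)},\qquad\text{so}\qquad \log B=\mu t+O(t^2+\varepsilon). \tag{13}$$

By (8) and (12), for $y=-p$ and for $y=q$,

$$g(z+y)\ge g(z)e^{-\delta-ty},\qquad\text{where }\ \delta=4u-m_i+Cu\varepsilon .$$

Here $0\le\delta=O(u)$. Substituting in (9), and using (10) and $1-e^{-\delta}\le\delta$, we get

$$\psi'^2-\psi''=\frac{G''}G\ \ge\ B\Big(e^{-\delta}t^2L(t)-\frac{2\delta}{pq}\Big).$$

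Now $\kappa pq=4u(1+O(\varepsilon))$. Together with (13), this gives

$$\frac{\psi''-\psi'^2}\kappa\le-(1-O(\varepsilon))\frac{t^2}\kappa+2B-\frac{Bm_i}{2u}+O(\varepsilon).$$

Apply $x\le e^{x-1}$ first with $x=\psi''/\kappa$ and then with $x=Bm_i/(2u)$. The result is

$$\frac{\psi''}\kappa e^{-\psi'^2/\kappa}\le\exp\Big(\frac{\psi''-\psi'^2}\kappa-1\Big)\le\frac{2u}{m_i}\cdot\frac{e^{2B-2}}B\exp\Big(-(1-O(\varepsilon))\frac{t^2}\kappa+O(\varepsilon)\Big).$$

By (13),

$$2B-2-\log B=\log B+O(\log^2B)=\mu t+O(t^2+\varepsilon).$$

By (7), $1/m_i\le e^{O(t^2)}/|T_i|$. Finally, $t^2=O(\varepsilon t^2/\kappa)$ because $\kappa=O(\varepsilon)$. Therefore, almost everywhere on $\Gamma\cap T_i$,

$$\frac{\psi''}\kappa e^{-\psi'^2/\kappa}\le\frac{2u}{|T_i|}\exp\Big(-(1-C\varepsilon)\frac{t_i^2}\kappa+\mu t_i+C\varepsilon\Big).$$

Integrating over $\Gamma\cap T_i$, summing over the regular teeth, and comparing with (11) proves (5). ∎

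**Theorem 3.** *There is an absolute constant $C$ with the following property. If $R_{\max}(U)\le R$ and $I\subset[0,1]$ is an interval, then the number of states with $s_i\in I$ is at least*

$$\frac{3\sqrt3}4R^{-3/2}\int_I\theta(1-\theta)\,d\theta-CR^{-1}.$$

*In particular, $U$ has at least $\frac{\sqrt3}8R^{-3/2}-CR^{-1}$ states.*

*Proof.* We spread a unit mass over $\theta$ for each state. For $0<s_i<1$, put $\kappa_i=(1+C_1\varepsilon(s_i))\kappa(s_i)$ and

$$\Omega_i(\theta)=\frac2{u\sqrt{\pi\kappa_i}}\exp\Big(-\frac{(t_i-\mu(s_i)\kappa_i/2)^2}{\kappa_i}\Big).$$

Since $t_i=2(s_i-\theta)/u$, this is a probability density in $\theta\in\mathbb R$. For all other states put $\Omega_i=0$.

Suppose that $\varepsilon=\varepsilon(\theta)$ is small and $|t_i|\le1$. Then

$$s_i(1-s_i)=\theta(1-\theta)(1+O(\varepsilon)),\qquad \mu(s_i)=\mu(\theta)+O(u).$$

We can therefore fix $C_1$ so that $1/\kappa_i\le(1-C_0\varepsilon)/\kappa(\theta)$ whenever $\varepsilon$ is below an absolute constant. Also $\kappa_i=\kappa(\theta)(1+O(\varepsilon))=O(\varepsilon)$. Expanding the square in $\Omega_i$ shows that the $i$th term of (5) is at most

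$$(1+O(\varepsilon))\,\frac u2\sqrt{\pi\kappa(\theta)}\ \Omega_i(\theta).$$

Lemma 4 now gives

$$\sum_{i:\,|s_i-\theta|\le u/2}\Omega_i(\theta)\ \ge\ \frac{1-C\varepsilon(\theta)}{u^2\kappa(\theta)}=\frac{\theta(1-\theta)}{4u^3}-\frac{C}{4u^2\sqrt{\theta(1-\theta)}}. \tag{14}$$

After enlarging $C$, this holds for all $\theta\in(0,1)$, because the right side is nonpositive when $\varepsilon(\theta)\ge1/C$.

Integrate (14) over $I$ with a piece of length $u/2$ removed at each end. Only states with $s_i\in I$ contribute on the left, and each contributes at most $1$. The right side integrates to $\frac1{4u^3}\int_I\theta(1-\theta)\,d\theta-O(u^{-2})$. Substituting $u=\sqrt{R/3}$ completes the proof. ∎

## V. The Enhanced Quantile Tracking Memory machine

The ends of $J_i$ usually fall strictly inside cells. An input cannot then reach the far edge of such a cell, so it cannot cause the full quantization loss there. The Enhanced QTM (E-QTM) machine exploits this by shrinking $J_i$ to cell boundaries.

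### A. Designing the E-QTM machine

For small $u>0$, put $\beta=2u^2$ and $\gamma=u^{4/3}$. Let $\langle t\rangle$ be the largest odd multiple of $u$ that does not exceed $\max(t,u)$. Define

$$w_b(t)=\gamma+\max\big\{2u^{2/3},\ \langle t+b\rangle\langle1-t+b\rangle\big\},\qquad Z(t)=\frac1\beta\int_0^tw_{18\gamma}.$$

The E-QTM machine is the tracking machine with the following data.

- $S=Z^{-1}$ on $[0,Z(1)]$, with $S=0$ to the left of this interval and $S=1$ to the right.
- $k=\lceil Z(1)/(2u)\rceil$ and $z_i=(2i-1)u$.
- $J_i=[z_i-A_i,z_i+B_i]$, where $A_i=\langle p_i+16\gamma\rangle$ and $B_i=\langle1-p_i+16\gamma\rangle$.

Since $\beta/w_b\le\gamma$, the function $S$ is $\gamma$-Lipschitz. Thus $p_i\le z_i$ and $1-p_i\le2uk-z_i$. So $y$ always lies in $[0,2uk]$, which is the union of the cells.

**Theorem 4.** *For all sufficiently small $u$, the E-QTM machine has maximal regret at most $3u^2$.*

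*Proof.* Fix a state $i$ and put $\eta_i=\beta/w_{16\gamma}(p_i)\le\gamma$. For $|z-z_i|\le2$ we have $|S(z)-p_i|\le2\gamma$. By the monotonicity of $\langle\cdot\rangle$, it follows that $S'\le\eta_i$ almost everywhere in this range. For small $u$ we also have $A_i+B_i+2u\le2$. Consequently $-r_i(z_i)\le\eta_iA_iB_i$ and $|s_i-p_i|\le\eta_i$, so

$$-r_i(z_i)+(s_i-p_i)^2\le\eta_i(A_iB_i+\gamma)\le\beta. \tag{15}$$

Within distance $2u$ of $J_i$ we have $|r_i'|\le4\gamma$, and hence $r_i\le8\gamma u$.

Cell boundaries differ from $z_i$ by odd multiples of $u$, and $y\in[z_i-p_i,z_i+1-p_i]$. The definition of $J_i$ therefore has two consequences. The cell $C_j$ lies within distance $2u$ of $J_i$. Also, an endpoint of $C_j$ that is outside $J_i$ is at distance more than $16\gamma$ from $y$. We apply Lemma 1 in two cases.

*Case $|v|\ge u/4$.* Choose an endpoint $\xi$ of $C_j$ with $v(\xi-y)\ge0$. If $\xi\in J_i$, the bracket in (2) is nonpositive. Otherwise it is at most $8\gamma u-2\cdot\frac u4\cdot16\gamma=0$. By (3) with $\eta=0$ and by (15), the total is at most $\beta+u^2=3u^2$.

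*Case $|v|<u/4$.* Choose $\xi=y$. Then (2) is at most

$$8\gamma u+(\beta+4\gamma u)+\tfrac u2(u+\gamma)\le\tfrac52u^2+13\gamma u .$$

This is at most $3u^2$ for small $u$.

Theorem 1 completes the proof. ∎

### B. Performance evaluation

**Theorem 5.** *The number of states of the E-QTM machine is $\big(1-6u+O(u^{4/3})\big)/(24u^3)$.*

*Proof.* For $t\ge u$, write $\langle t\rangle=t-u+\chi(t)$. The function $\chi$ has period $2u$, mean zero and absolute value at most $u$. With $b=18\gamma$ and $t\in[u,1-u]$,

$$\langle t+b\rangle\langle1-t+b\rangle=t(1-t)-u+(1-t)\chi(t+b)+t\,\chi(1-t+b)+O(\gamma).$$

By integration by parts, the terms containing $\chi$ have integral $O(u^2)$. The two end intervals of length $u$ also contribute $O(u^2)$. Taking the maximum with $2u^{2/3}$ changes the integrand by $O(u^{2/3})$ on a set of length $O(u^{2/3})$. Hence

$$\int_0^1w_{18\gamma}=\tfrac16-u+O(u^{4/3}).$$

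Dividing by $2u\beta=4u^3$ gives the claim. ∎

We can now state the main result.

**Theorem 6.** *There is an absolute constant $C$ such that, for every $k\ge1$,*

$$\frac{3^{1/3}}4k^{-2/3}-\frac Ck\ \le\ R^*(k)\ \le\ \frac{3^{1/3}}4k^{-2/3}.$$

*Moreover, as $k\to\infty$,*

$$R^*(k)\le\frac{3^{1/3}}4k^{-2/3}-\frac1{2k}+O(k^{-10/9}).$$

*Proof.* Put $u_0=(24k)^{-1/3}$, so that $3u_0^2=\frac{3^{1/3}}4k^{-2/3}$. The first upper bound is Theorem 2.

Suppose that a machine with at most $k$ states has maximal regret at most $3u^2$, with $0<u\le u_0$. Theorem 3 gives $u^3\ge u_0^3(1-Cu)\ge u_0^3(1-Cu_0)$. Hence $u^2\ge u_0^2(1-Cu_0)$, which is the lower bound.

Finally, take $u=u_0(1-2u_0+C'u_0^{4/3})$ with a large constant $C'$. By Theorem 5, the E-QTM machine then has at most $k$ states when $k$ is large. By Theorem 4, its maximal regret is at most $3u^2=3u_0^2-12u_0^3+O(u_0^{10/3})$, and $12u_0^3=1/(2k)$. ∎

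The asymptotic number of states for regret $R$ is thus $\frac{\sqrt3}8R^{-3/2}$. This is $3\sqrt3\approx5.2$ times the lower bound of [6], and about $8\%$ less than the size of the E-EDM machine.

**Corollary 1.** *Let $U_k$ be $k$-state machines with $R_{\max}(U_k)=(1+o(1))R^*(k)$. Then the empirical distribution of their $k$ predictions converges weakly to the density $6s(1-s)$ on $[0,1]$.*

*Proof.* By Theorems 3 and 6, each interval $I\subset[0,1]$ contains at least a fraction $\int_I6s(1-s)\,ds-o(1)$ of the predictions. Applying this to the intervals that make up $[0,1]\setminus I$ gives the matching upper bound. ∎

## VI. Summary and conclusions

We have determined the leading term of the optimal regret of deterministic finite-state prediction against the empirical mean, and the order of the next term. The leading term is itself an upper bound for every number of states. Our machines attain it by spending one third of the regret on quantization and two thirds on spacing. Transitions more general than thresholds do not improve it.

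The coefficient of $1/k$ is not determined here. We have shown only that $k\big(\frac{3^{1/3}}4k^{-2/3}-R^*(k)\big)$ is bounded and has lower limit at least $1/2$. The exact optimum for moderate $k$ also remains open. Our lower bound uses deterministic transitions and a continuum of inputs, so it does not settle the corresponding constants for randomized machines or for binary sequences.

## Appendix A. Proof of Lemma 2

Drop the index $i$, and write $q=1-p$ and $w=pq$. By symmetry assume $p\le\frac12$. We have $p\ge u$, and $\beta/w\le\frac49$ by (4).

By (4), $S\le p+\frac49u\le\frac{13}9p$ on the cell. Hence $S(1-S)\le\frac{13}9w$ there, which proves the bound on $S'$.

For $0\le\lambda\le1$, put $X=S(z+q\lambda)-p\in[0,q]$ and $Y=p-S(z-p\lambda)\in[0,p]$. The definitions of $s$ and $r$ give

$$s-p=\int_0^1(qX-pY)\,d\lambda,\qquad -r(z)=2w\int_0^1(X+Y)\,d\lambda .$$

Since $J\subset(0,Z(1))$, the definition of $S$ gives

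$$wX+\tfrac{q-p}2X^2-\tfrac13X^3=\beta q\lambda,\qquad wY-\tfrac{q-p}2Y^2-\tfrac13Y^3=\beta p\lambda. \tag{16}$$

Add these equations and use the identity $(qX-pY)^2=(q-p)(X^2-Y^2)+(pX-qY)^2$. This yields

$$2w(X+Y)+(qX-pY)^2=2\beta\lambda+E,\qquad E:=(pX-qY)^2+\tfrac23(X^3+Y^3).$$

By Jensen's inequality,

$$-r(z)+(s-p)^2\le\beta+\int_0^1E\,d\lambda. \tag{17}$$

With $\rho=X/q\in[0,1]$, the first equation in (16) reads

$$pX\left(1-\tfrac\rho2\right)+X^2\left(\tfrac12-\tfrac\rho3\right)=\beta\lambda .$$

Thus $\rho(1-\rho/2)\le\beta/w\le\frac49$, so $\rho\le\frac23$. It follows that $\frac23pX+\frac5{18}X^2\le\beta\lambda$. This gives $pX\le\frac32\beta\lambda$ and, by the arithmetic–geometric mean inequality, $pX^3\le\frac{27}{20}\beta^2\lambda^2$. The second equation in (16) gives the same bounds for $qY$ and $qY^3$.

Since $S'\ge4\beta$ on $J$, both $pX$ and $qY$ are at least $4\beta w\lambda$. Therefore

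$$wE\le\Big[w\big(\tfrac32-4w\big)^2+\tfrac23\cdot\tfrac{27}{20}(q+p)\Big]\beta^2\lambda^2\le\Big(\tfrac18+\tfrac9{10}\Big)\beta^2\lambda^2=\tfrac{41}{40}\beta^2\lambda^2,$$

where we used $w\le\frac14$. Substituting in (17) proves the lemma. ∎

## Appendix B. Proof of Lemma 3

Put $\Lambda=a\theta^{-3/2}$. We first show that, for every $z$,

$$-2(f(z)+a)\le c(z)\le2f(z)+C\Lambda. \tag{18}$$

The left inequality follows from the hypothesis with $y=\frac12$, since $f\ge0$.

For the right inequality, let $N=\lceil1/(2\theta)\rceil$ and $d=1/(2N)\in[\theta/2,\theta]$. For $1\le l\le N$ define

$$\sigma_l=\frac{f(z)-f(z-ld)}{ld}.$$

For $l<N$, apply the hypothesis at $z-ld$ with $y=ld$ and with $y=-d$. Average the two inequalities with weights $\frac1{l+1}$ and $\frac l{l+1}$. The terms containing $c$ cancel, and we obtain $\sigma_l\le\sigma_{l+1}+a/(ld)$.

We have $\sigma_N\le2f(z)$. The hypothesis at $z$ with $y=-d$ gives $c(z)\le\sigma_1+a/d$. Hence

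$$c(z)\le2f(z)+\frac ad\Big(1+\sum_{l<N}\frac1l\Big)\le2f(z)+C\Lambda ,$$

which proves (18).

For $0\le y\le\frac12$, the hypothesis and (18) give $f(z+y)\le2f(z)+C\Lambda$. Four such steps bound $f$ on $[z,z+2]$.

For $0\le y\le\theta$, they give $f(z-y)\le(1+2\theta)(f(z)+a)$. At most $3/\theta$ such steps reach any point of $[z-2,z]$, so $f\le e^6(f(z)+3a/\theta)$ there.

The bound on $|c(z')|$ now follows from (18). ∎
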